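\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,mathtools}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Canonical liftings modulo every power of $p$]{Canonical liftings of Calabi--Yau hypersurfaces:\\
equations modulo every power of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{\operatorname}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hS}{\widehat{S}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We give explicit equations for the canonical lifting of an arbitrary $2$-ordinary Calabi--Yau hypersurface, modulo every power of $p$ and in every characteristic. In general coordinates, the lifting $V(f)$ is determined modulo $p^{s+1}$ by a congruence modulo $p^{2s}$ between coefficients of $f^{2p^s-1}$ and of $f^{2p^{s-1}-1}$. Modulo $p^2$ this is a closed formula, valid for all $1$-ordinary complete intersections. For Dwork hypersurfaces we obtain a congruence between hypergeometric polynomials.
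\end{abstract}

\maketitle

\section*{Introduction}

Canonical liftings are defined through deformation theory or through sheaves of Witt vectors. Neither definition says how to pass from an equation of a variety to an equation of its lifting. In this paper we describe this passage for Calabi--Yau hypersurfaces in projective space.

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ with its Frobenius $\sigma$, and let $X_0=V(f_0)\subseteq\mathbb{P}^N_k$ be a smooth hypersurface of degree $N+1$ and dimension $d=N-1\ge1$. It is \emph{$1$-ordinary} if Frobenius is bijective on $H^d(X_0,\cO_{X_0})$. It is \emph{$2$-ordinary} if, in addition, the slope $1$ occurs in $H^d_{\rm cris}(X_0/W)$ with multiplicity $\dim H^{d-1}(X_0,\Omega^1_{X_0})$. For $N\le 3$ the two conditions agree. Achinger and Zdanowicz \cite{AZ} attach to a $1$-ordinary $X_0$ a canonical lifting over $W_2(k)$. Brantner and Taelman \cite{BT} attach to a $2$-ordinary $X_0$ a canonical lifting over $W$. Moore \cite{Moore} showed that the second extends the first, and characterized it by its Hodge filtration. On the explicit side, Grabowski \cite{Gra} reduced the computation modulo $p^2$, for $p>2$, to a linear system, and derived from it an equation for Dwork hypersurfaces.

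We treat all powers of $p$, all primes, and all hypersurfaces for which these liftings are defined. Let $\psi$ be the operator on $W[x_0,\dots,x_N]$ given by
\[
\psi\Big(\sum_u c_ux^u\Big)=\sum_u\sigma^{-1}\big(c_{pu+(p-1,\dots,p-1)}\big)\,x^u .
\]
For a form $f$ of degree $N+1$, the polynomial
\[
\Psi_s(f)=\psi^s\big(f^{2p^s-1}\big)\qquad(s\ge0)
\]
is again a form of degree $N+1$, and $\Psi_0(f)=f$. Writing $\sim$ for congruence up to a unit of $W$, consider the equation
\[
\Psi_s(f)\sim\Psi_{s-1}(f)\pmod{p^{2s}}. \tag{$E_s$}
\]
If $X_0$ is $1$-ordinary, its canonical lifting modulo $p^2$ is
\[
V\big(\psi(f^{2p-1})\big)\subseteq\mathbb{P}^N_{W_2(k)},\qquad\text{where $f$ is any lifting of $f_0$}
\]
(Proposition \ref{modp2}, which also covers complete intersections). Our main result, Theorem \ref{main}, says the following. \emph{If $X_0$ is $2$-ordinary and the coordinates are general, then $(E_s)$ has a solution lifting $f_0$, the solution is unique modulo $p^{s+1}$ up to a unit, and it cuts out the canonical lifting modulo $p^{s+1}$.} For $p=2$ one imposes $(E_1)$ together with $(E_s)$. The condition on the coordinates is the nonvanishing of $N+1$ explicit determinants. It can be achieved over any infinite field, and over a finite field after a finite extension.

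For the Dwork hypersurface $x_0\cdots x_N+t(x_0^{N+1}+\dots+x_N^{N+1})=0$ no change of coordinates is needed (Theorem \ref{dwork}). With $q=p^s$ and $e=N+1$, the equation becomes
\[
R_q(t)\equiv R_{q/p}(\sigma t)\pmod{q^2},\qquad
R_q(t)=\frac{\displaystyle\sum_{0\le ei<q}\frac{(2q-1)!}{(q+i)!\,(i!)^{N}(q-1-ei)!}\,t^{q+ei}}
{\displaystyle\sum_{0\le ei<2q}\frac{(2q-1)!}{(i!)^{e}(2q-1-ei)!}\,t^{ei}} .
\]
The case $s=1$, $p>2$ is the main theorem of \cite{Gra}, after a correction to the formula in its arXiv version (Remark \ref{correction}). For $s\ge2$, $1$-ordinarity is not enough: at a $1$-ordinary quintic in characteristic $3$ the equations for the lifting modulo $p^3$ have no solution (Proposition \ref{pole}).

Our method starts from the Dwork crystals of Beukers and Vlasenko \cite{BV1,BV3}. From them we take the filtration of rational forms by the divisibility of their iterated Cartier images, the second Hasse--Witt operator, and the notion of excellence, which goes back to Dwork \cite{Dwork}. For odd $p$ they construct excellent Frobenius liftings of completely symmetric one-parameter families, and they deduce congruences modulo $p^{2s}$ for expansion coefficients of $1/f$. Congruences modulo $p^{2s}$ for truncated periods are proved in \cite{PM}. Fu \cite{Fu} relates these crystals to crystalline cohomology, and conjectures that fixed points of excellent liftings are canonical liftings; see Remark \ref{fu}. The new steps here are the supercongruence $(E_s)$, which needs no symmetry and holds for $p=2$, and the invertibility of the second Hasse--Witt operator in general coordinates. The solution is identified with the lifting of \cite{BT} by Moore's criterion, quoted as Theorem \ref{moore}.

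\subsection*{Notation}
We put $e=N+1\ge3$ and $S=W[x_0,\dots,x_N]$. The $\sigma$-linear ring map $x_i\mapsto x_i^p$ is denoted by $\phi$, so that $\psi(\phi(a)b)=a\psi(b)$. A \emph{lifting} of $f_0$ is any $f\in S_e$ that reduces to a nonzero multiple of $f_0$. The $p$-adic valuation is $v$. Note that $p/2$ lies in $W$ for every $p$; this lets us state most estimates uniformly.

\section{Supercongruences for the trace of Frobenius}\label{sec1}

In this section we solve the equations $(E_s)$. Smoothness plays no role. We only assume that $h=\psi(f^{p-1})\in W$ is a unit for a lifting $f$ of $f_0$. For smooth $X_0$ this is the usual criterion for $1$-ordinarity. Put
\[
\delta=\frac{\phi(f)-f^p}{p},\qquad y=\frac{\delta}{f^p},\qquad w=\frac{f^p}{\phi(f)}=\frac1{1+py},\qquad \omega=\frac1f .
\]

\subsection{}
Since $\psi(a^pb)\equiv a\psi(b)\pmod p$, we have $\Psi_s(f)\sim f\pmod p$ for all $s$.

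\begin{lemma}\label{first}
Modulo $p^2$ and up to a unit, $\Psi_1(f)$ is independent of the lifting $f$, and it is the only solution of $(E_1)$. A lifting $f$ satisfies $(E_1)$ if and only if $\psi(f^{p-1}\delta)\in Wf+pS$.
\end{lemma}

\begin{proof}
Modulo $p^2$ we have $\Psi_1(f+pg)\equiv\Psi_1(f)-p\,\psi(f^{p-2}g)f$, and $\psi(f^{p-2}g)$ is a constant. This gives the first claim. The second follows from $\Psi_1(f)=hf-p\,\psi(f^{p-1}\delta)$.
\end{proof}

\subsection{}
Let $\hS$ be the degreewise $p$-adic completion of $S[1/f]$. It does not depend on the lifting $f$, and $\phi,\psi$ extend to it. Its part $M$ of degree $-e$ is stable under $\psi$. The submodules $M(m)=f^{-m}S_{(m-1)e}$ are saturated in $M$. With $A_m$ ranging over $S_{me}$, put
\[
C=\Big\{\sum_{m\ge0}p^m\frac{A_m}{f^{m+1}}\Big\},\qquad
D=\Big\{\sum_{m\ge0}p^{\lfloor m/p\rfloor}\frac{A_m}{f^{m+1}}\Big\},
\]
and let $C_r\subseteq C$ consist of the sums over $m\ge r$. The modules $C=\bigcap_n(M(n)+p^nM)$ and $D=\bigcap_n(M(pn)+p^nM)$ are closed in $M$. Multiplication by $py$ and by $w$ preserves $D$, and
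\[
C_1\subseteq pD,\qquad C_2\subseteq\tfrac{p^2}{2}D,\qquad C_3\subseteq p^2D .
\]
Expanding $f^{-p(j+1)}=(\phi(f)-p\delta)^{-j-1}$, we get for homogeneous $A\in S$
\begin{equation}\label{expand}
\psi\Big(\frac{A}{f^{p(j+1)}}\Big)=\sum_{l\ge j}\binom lj p^{l-j}\,\frac{\psi(A\delta^{l-j})}{f^{l+1}} .
\end{equation}
Hence $\psi(D)\subseteq C$, and more generally
\begin{equation}\label{shift}
p^rf^{-r}\psi(A\eta)\in C_r\qquad(\eta\in D,\ A\in S_{pre}).
\end{equation}

We will use the Fitting decomposition in the following form.

\begin{lemma}\label{fitting}
Let $\alpha$ be a $\sigma^{-1}$-linear endomorphism of a $p$-adically complete, torsion-free $W$-module $\Lambda$. Suppose that every element of $\Lambda/p$ is sent by some power of $\alpha$ into a fixed finite-dimensional $\alpha$-stable subspace $Y$. Then $\Lambda=\Lambda^{\rm bij}\oplus\Lambda^{\rm nil}$, where $\Lambda^{\rm nil}=\{z:\alpha^sz\to0\}$, and $\Lambda^{\rm bij}$ is a free module with reduction $\bigcap_s\alpha^sY$ on which $\alpha$ is bijective. Both projections preserve every closed $\alpha$-stable submodule.
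\end{lemma}

\begin{proof}
By induction on $n$, each element of $\Lambda/p^n$ is killed by a monic polynomial in $\alpha$. So $\Lambda/p^n$ is a union of $\alpha$-stable submodules of finite length. Each of them is functorially the sum of a bijective and a nilpotent part. The bijective part of $\Lambda/p^n$ is a direct summand, hence flat over $W/p^n$, and it reduces to that of $\Lambda/p$. Now pass to the limit.
\end{proof}

Modulo $p$, the operator $\psi$ sends $M(m)$ to $M(\lceil m/p\rceil)$ and $\omega$ to $h\omega$. So the lemma gives
\[
M=W\omega\oplus K,\qquad K=\{\eta\in M:\psi^s\eta\to0\};
\]
compare \cite[Theorem 4.3]{BV1}. Let $\pi\colon M\to K$ be the projection. It preserves every submodule that contains $\omega$. Write
\[
\psi\omega=\lambda\omega+\epsilon,\qquad \lambda\in W^\times,\quad\epsilon\in K,
\]
and put
\[
K(2)=K\cap M(2),\qquad K_1=\{\eta\in M:\psi^j\eta\in p^jM\text{ for all }j\ge0\}.
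\]
Applying $\pi$ to $C\subseteq W\omega+pD$ gives $K\cap C\subseteq p(K\cap D)$. Since $\psi(D)\subseteq C$, it follows that
\begin{equation}\label{K1}
\pi(D)\subseteq K_1,\qquad \pi(C)\subseteq pK_1 .
\end{equation}

The reduction of $f^2K(2)$ modulo $p$ is
\[
V=\{g\in S_e\otimes k:\psi(f_0^{p-2}g)=0\},
\]
a complement of $kf_0$. The \emph{second Hasse--Witt operator} $\theta\colon V\to V$ is defined by
\[
\theta(g)\equiv\psi(f^{p-2}\delta g)\pmod{p,\,f}.
\]
Replacing $f$ by $f+pa$ changes $\delta$ by $a^p$ modulo $p$, and does not change $\theta$. Rescaling $f$ only rescales $\theta$. By \eqref{expand},
\begin{equation}\label{theta}
\psi(g/f^2)\equiv p\,\theta(g)/f^2\pmod{p^2M}\qquad\text{for }g/f^2\in K(2).
\end{equation}

\subsection{}
\emph{In this subsection and the next, $f$ satisfies $(E_1)$.} For $p\le3$ we have to keep track of leading polar terms. Let $C^*\subseteq C$ consist of the sums $\sum p^mA_m/f^{m+1}$ with
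\[
A_m\in W\delta^{m/p}+pS\quad\text{whenever }p\mid m,
\]
and put
\[
Q=\{\eta\in M:p^2\eta\in C^*\},\qquad L=K\cap Q .
\]
These modules are $p$-adically complete. We have $W\omega+pM(2)+pC\subseteq C^*$ and $M(2)\subseteq Q$. With $b_l=p^l\psi(f^{p-1}\delta^l)/f^{l+1}$, formula \eqref{expand} gives
\begin{equation}\label{yj}
\psi(p^jy^j\omega)=\sum_{l\ge j}\binom lj b_l\ \in\ C^*\cap(W\omega+p^2M)\qquad(j\ge0).
\end{equation}
Indeed, $\psi(f^{p-1}\delta^l)\equiv h\delta^{l/p}\pmod p$ for $p\mid l$, and $b_1\in W\omega+p^2M$ by Lemma \ref{first}.

\begin{lemma}\label{Q}
\begin{enumerate}[(a)]
\item We have $Q\subseteq M(p)+\frac p2(Wy\omega+D)$. In particular, $2Q\subseteq D$.
\item We have $\psi(Q)\subseteq C^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M(2)$ is saturated, an element of $Q$ is the sum of an element of $M(2)$ and of terms $z_m=p^{m-2}A_m/f^{m+1}$, $m\ge2$, with $A_m$ as in the definition of $C^*$. For $m<p$ we have $z_m\in M(p)$.

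(a) For $m\ge p$ we have $z_m\in\frac p2D$, unless $m=p\le3$. In that case $A_p\in W\delta+pS$ gives $z_p\in\frac p2(Wy\omega+D)$.

(b) The operator $\psi$ maps each of $M(p)$, $pM(2p)$ and $pD$ into $C^*$. For the first, use \eqref{expand} with $j=0$ and the congruence $\psi(A\delta^l)\equiv\psi(A)\delta^{l/p}\pmod p$ for $p\mid l$, in which $\psi(A)$ is a constant. For the second, use \eqref{expand} with $j=1$, where the $l$-th term carries the factor $l$. For the third, use $pC\subseteq C^*$.

Now let $m\ge p$. Then $z_m\in pD$, unless $m=3$, or $p=2$ and $m\in\{2,4\}$. We have $z_3\in pM(2p)$. For $p=2$ we have $z_2\in Wy\omega+2M(4)$ and $z_4\in 4Wy^2\omega+2D$. By \eqref{yj}, $\psi(4y^2\omega)\in C^*$, and $\psi(y\omega)=\sum_l\frac l2b_l$. Only the odd $l=2i+1$ in this sum need attention. By Lemma \ref{first}, $\psi(f\delta^{2i+1})=cf\delta^i+2A$ with $c\in W$ and $A\in S$. Thus
\[
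\frac{b_{2i+1}}2=2^{2i}\frac{c\,\delta^i}{f^{2i+1}}+2^{2i+1}\frac{A}{f^{2i+2}},
\]
which has the required shape.
\end{proof}

\begin{cor}\label{L}
\begin{enumerate}[(a)]
\item The operator $\tau=\psi/p$ maps $L$ into $K(2)+pL$, and it induces $\theta$ on the subspace $K(2)/p\simeq V$ of $L/p$. In particular, $L\subseteq K_1$.
\item We have $\epsilon\in p^2L$, and $\pi(p^{j-1}y^j\omega)\in K_1$ for all $j\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For $\eta\in L$ we have $\psi\eta\in K\cap C^*$. Applying $\pi$ to $C\subseteq W\omega+pM(2)+p^2M$, we get $\psi\eta=p\eta'+p^2\eta''$ with $\eta'\in K(2)$ and $\eta''\in K$. Then $p^2\eta''\in C^*$, so $\eta''\in L$. The induced map is $\theta$ by \eqref{theta}.

(b) By \eqref{yj}, $\pi\psi(p^jy^j\omega)\in p^2L$. For $j=0$ this is the first claim. For $\eta=p^{j-1}y^j\omega$ we deduce $\psi\pi\eta\in\pi\psi\eta+W\epsilon\subseteq pL$, so $\pi\eta\in K_1$.
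\end{proof}

\subsection{}
Define $T_s\colon M\to\hS$ by $T_s(\eta)=\psi^s(f^{2p^s}\eta)$, and abbreviate $\Psi_s=\Psi_s(f)=T_s(\omega)$. For $s\ge1$ we have
\begin{equation}\label{rec}
T_s(\eta)=T_{s-1}\big(\psi(w^{2p^{s-1}}\eta)\big),\qquad w^{2p^{s-1}}\equiv1-2p^sy\pmod{p^{s+1}} .
\end{equation}
In particular $T_s(\eta)\equiv T_{s-1}(\psi\eta)\pmod{p^s}$. Since $\psi K_1\subseteq pK_1$ and $\epsilon\in pK_1$, induction gives
\begin{equation}\label{weak}
T_s(K_1)\subseteq p^s\hS,\qquad \Psi_s\sim\Psi_{s-1}\pmod{p^s}.
\end{equation}
The next lemma is what doubles the exponent.

\begin{lemma}\label{key}
Let $\eta\in Q$ satisfy $\psi\eta\in W\omega+p^2M$. Then for all $s\ge1$
\[
T_s(\eta)-T_{s-1}(\psi\eta)\in W\Psi_{s-1}+p^{2s}\hS .
\]
\end{lemma}

\begin{proof}
Put $n=2p^{s-1}$ and $a_r=\psi((w-1)^r\eta)=(-p)^rf^{-r}\psi(\delta^r\eta)$. By \eqref{rec} and \eqref{weak}, it suffices to show that $\sum_{r\ge1}\binom nr\pi(a_r)\in p^{s+1}K_1$. Since $n$ divides $r\binom nr$, this follows from the claim
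\[
\pi(a_r)\in r\,\tfrac{p^2}2K_1\qquad(r\ge1).
\]
By Lemma \ref{Q}(b), we can write $\psi\eta=c\omega+p^2\eta'$ with $c\in W$ and $\eta'\in L$.

Let $r=1$. Then $a_1=\psi(w\eta)-\psi\eta$, and $\pi\psi\eta\in p^2K_1$. We have $\psi(wM(p))\subseteq W\omega$, and $\pi\psi(wD)\subseteq pK_1$ by \eqref{K1}. From $pyw=1-w$ we get $\pi\psi(wy\omega)=\epsilon/p\in pK_1$. Now Lemma \ref{Q}(a) gives the claim.

Let $r\ge2$. We first check that
\begin{equation}\label{any}
p^rf^{-r}\psi(A\eta)\in\tfrac{p^2}2D\qquad\text{for all }A\in S_{pre}.
\end{equation}
For $\eta\in D$ this follows from \eqref{shift}. By Lemma \ref{Q}(a), the only other case to consider is $p=2$ and $\eta=y\omega$. There \eqref{expand} with $j=1$ puts the left side in $\frac12C_3\subseteq2D$.

If $p\nmid r$, the claim follows from \eqref{any} and \eqref{K1}. If $r=pj$, then $\delta^r=\phi(\delta)^j+rA$ with $A\in S_{pre}$, and \eqref{any} handles the contribution of $rA$. It remains to show that
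\[
\pi\Big(\frac{p^r}r\,y^j(c\omega+p^2\eta')\Big)\in\tfrac{p^2}2K_1 .
\]
We have $v(p^r/r)=pj-1-v(j)\ge j+p-2$. So the first summand contributes an element of $p^{p-1}K_1\subseteq\frac{p^2}2K_1$, by Corollary \ref{L}(b). The second summand lies in $p^2(py)^jQ\subseteq\frac{p^2}2D$.
\end{proof}

We also need the variation of $\Psi_s$ with $f$. Let $g/f^2\in K(2)$, and let $n\ge1$, with $n\ge2$ if $p=2$. Then $p^{nj}g^j/f^{j+1}\in p^{n+1}D$ for $j\ge2$. Hence, for every integer $a$,
\begin{equation}\label{binom}
\omega\,(1-p^ng/f)^a\equiv\omega-a\,p^ng/f^2\pmod{p^{n+1}D}.
\end{equation}

\begin{lemma}\label{vary}
For such $g$ and $n$, and for all $s\ge0$,
\[
\Psi_s(f-p^ng)\sim\Psi_s(f)-p^{n+s}\theta^s(g)\pmod{p^{n+s+1}} .
\]
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Put $\eta=g/f^2$, and apply $T_s$ to \eqref{binom} with $a=2p^s-1$. By \eqref{K1} and \eqref{weak}, $T_s(D)\subseteq W\Psi_s+p^s\hS$. So it suffices to show that
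\[
T_s(\eta)\equiv-p^s\theta^s(g)\pmod{p^sWf+p^{s+1}\hS}.
\]
Write $\tau\eta\in\eta'+pL$, where $\eta'\in K(2)$ corresponds to $\theta(g)$. By the definition of $\theta$, we have $\psi(y\eta)\in\eta'+W\omega+pM$. Therefore \eqref{rec} and \eqref{weak} give
\[
T_s(\eta)\equiv(p-2p^s)\,T_{s-1}(\eta')\pmod{p^sWf+p^{s+1}\hS}.
\]
For $s=1$ the right side is $-p\theta(g)$. For $s\ge2$ it is congruent to $pT_{s-1}(\eta')$, and we conclude by induction.
\end{proof}

\subsection{}
The following is a pointwise version of a notion from \cite{Dwork,BV3}.

\begin{defin}
A lifting $f$ is \emph{excellent} if $\psi^{i-1}\epsilon\in p^{2i}M$ for all $i\ge1$.
\end{defin}

By \eqref{expand} and Lemma \ref{first}, the condition for $i=1$ is equivalent to $(E_1)$. If the conditions hold up to $i$, then
\[
\eta_i\coloneqq p^{-2i}\psi^{i-1}\epsilon\in L,
\]
by Corollary \ref{L}(b), Lemma \ref{Q}(b) and induction.

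\begin{prop}\label{super}
An excellent lifting satisfies $(E_s)$ for all $s\ge1$.
\end{prop}

\begin{proof}
We have $\psi\omega=\lambda\omega+p^2\eta_1$ and $\psi\eta_i=p^2\eta_{i+1}$. So Lemma \ref{key} applies to $\omega$ and to all $\eta_i$. We show by induction on $s$ that
\[
T_s(\eta_i)\in W\Psi_s+p^{2s}\hS\qquad\text{for all }i .
\]
This is trivial for $s=0$. Assume it for $s-1$. By Lemma \ref{key}, both $T_s(\omega)$ and $T_s(\eta_i)$ lie in $W\Psi_{s-1}+p^{2s}\hS$. For $\omega$ this is $(E_s)$. For $\eta_i$, the coefficient of $\Psi_{s-1}$ is divisible by $p^s$, by the first part of \eqref{weak}. By the second part, we may then replace $\Psi_{s-1}$ with $\Psi_s$.
\end{proof}

To cover Dwork hypersurfaces at the same time, we allow symmetries. Let $G$ be a finite group, possibly trivial, of substitutions $x_i\mapsto\zeta_ix_{\rho(i)}$ that fix $f_0$. Here $\rho$ is a permutation, and the $\zeta_i\in W$ are roots of unity of order prime to $p$ with product $1$. Such substitutions commute with $\phi$ and $\psi$. Every invariant form over $k$ is a combination of orbit sums of monomials, so it lifts to an invariant form over $W$. In particular, for invariant $f$ we have $K(2)^G/p\simeq V^G$.

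\begin{thm}\label{solve}
Suppose that $\theta$ is bijective on $V^G$. Then $f_0$ has a $G$-invariant excellent lifting $f_{\rm can}$. For $s\ge1$ and a $G$-invariant lifting $f$, the following are equivalent:
\begin{itemize}
\item $f$ satisfies $(E_s)$, and also $(E_1)$ if $p=2$;
\item $f\sim f_{\rm can}\pmod{p^{s+1}}$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{first} provides an invariant lifting with $\epsilon\in p^2M$. Let $s\ge2$, and suppose that $f$ is invariant and $\psi^{i-1}\epsilon\in p^{2i}M$ for $i<s$. By Corollary \ref{L}(a),
\[
\psi^{s-1}\epsilon=p^{2s-1}\tau\eta_{s-1}\equiv p^{2s-1}a/f^2\pmod{p^{2s}M}
\]
for some $a\in V^G$. Take $g/f^2\in K(2)^G$ and put $f'=f-p^sg$. By \eqref{binom} and \eqref{K1}, after multiplying $f'$ by an element of $1+p^{s+1}W$ we have
\[
1/f'=\omega+p^s\kappa,\qquad \kappa\in g/f^2+pK_1 .
\]
The modules $M$ and $K$ are the same for $f$ and $f'$. Hence $\epsilon'=\epsilon+p^s(\psi\kappa-\lambda\kappa)$. The element $\psi^{i-1}(\epsilon'-\epsilon)$ lies in $p^{s+i-1}M$, so the conditions for $i<s$ still hold for $f'$. Moreover,
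\[
\psi^{s-1}\epsilon'\equiv p^{2s-1}\big(a-\sigma^{1-s}(\lambda)\,\theta^{s-1}(g)\big)/f^2\pmod{p^{2s}M},
\]
and we can choose $g$ so that this vanishes. The liftings obtained in this way converge, and their limit $f_{\rm can}$ is excellent. It satisfies all $(E_s)$ by Proposition \ref{super}.

Up to a unit, any other invariant lifting is $f=f_{\rm can}-p^ng$, where $n\ge1$ and $g/f_{\rm can}^2\in K(2)^G$ is nonzero modulo $p$. If $p=2$ and $n=1$, both conditions fail, by Lemma \ref{first}. Otherwise Lemma \ref{vary} applies. If $n>s$, it shows that neither side of $(E_s)$ changes modulo $p^{2s}$, up to a unit, when we pass from $f_{\rm can}$ to $f$. If $n\le s$, it gives, modulo $p^{n+s}$,
\[
\Psi_s(f)\sim\Psi_{s-1}(f_{\rm can}),\qquad
\Psi_{s-1}(f)\sim\Psi_{s-1}(f_{\rm can})-p^{n+s-1}\theta^{s-1}(g).
\]
Since $\theta^{s-1}(g)\notin kf_0$, the equation $(E_s)$ fails.
\end{proof}

\section{Hypersurfaces}\label{sec2}

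Here we identify the solutions found above with canonical liftings, and we verify the hypothesis on $\theta$.

\subsection{}
A Frobenius splitting $\vartheta$ of a $k$-scheme $X_0$ determines a flat lifting over $W_2(k)$ with structure sheaf
\[
\mathcal{A}=W_2\cO_{X_0}/\{(0,b):\vartheta(b)=0\};
\]
see \cite{Zda,AZ}. We use the natural $W_2(k)$-algebra structure, so that this lifts $X_0$ and not its Frobenius twist. A $1$-ordinary variety with trivial canonical bundle has a unique splitting, and the resulting lifting is its canonical lifting modulo $p^2$.

\begin{prop}\label{modp2}
Let $f_1,\dots,f_r\in S$ be forms whose degrees add up to $N+1$ and whose reductions define a smooth $1$-ordinary complete intersection $X_0$ of dimension $N-r\ge1$. Put $f=f_1\cdots f_r$. Then the canonical lifting of $X_0$ modulo $p^2$ is cut out in $\mathbb{P}^N_{W_2(k)}$ by the forms $\psi(f^{p-1}f_i^p)$, $1\le i\le r$.
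\end{prop}

\begin{proof}
The constant $h=\psi(f^{p-1})$ is a unit by $1$-ordinarity. The map $\vartheta(a)=h^{-1}\psi(f^{p-1}a)$ is a Frobenius splitting of $\mathbb{P}^N_k$ that preserves the ideal of $X_0$. So it induces the splitting of $X_0$.

Put $\delta(a)=(\phi(a)-a^p)/p$. The map $a\mapsto(a,\delta(a))$ is a homomorphism of $W_2(k)$-algebras from $\cO_{\mathbb{P}^N_{W_2(k)}}$ to $W_2\cO_{\mathbb{P}^N_k}$. Let $\iota$ be its composition with the projection to $\mathcal A$. For $a=f_i/x_j^{\deg f_i}$ we have in $\mathcal A$
\[
\iota(a)=(0,\delta(a))=\big(0,\vartheta(\delta(a))^p\big)=p\cdot\big(\vartheta(\delta(a)),0\big).
\]
So $\iota$ kills $a-p\,\vartheta(\delta(a))=h^{-1}\psi(f^{p-1}a^p)$, and it factors through the structure sheaf of the subscheme in the statement. The induced map is the identity modulo $p$, and $\mathcal A$ is flat. Therefore it is an isomorphism.
\end{proof}

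For $r=1$ this says, by Lemma \ref{first}, that a solution of $(E_1)$ cuts out the canonical lifting modulo $p^2$.

\subsection{}
From now on $X_0=V(f_0)$ is smooth and $1$-ordinary, $X=V(f)$, and $U=\mathbb{P}^N_W\setminus X$. Let $H=H^d_{\rm dR}(X/W)[1/p]$, with its crystalline Frobenius $F$ and its slope decomposition $H=\bigoplus H^{(a)}$. Under the cup product, $H^{(a)}$ is orthogonal to $H^{(b)}$ unless $a+b=d$, and $(\Fil^i)^\perp=\Fil^{d+1-i}$. If $X_0$ is $2$-ordinary, then
\begin{equation}\label{ord}
H=H^{(0)}\oplus H^{(1)}\oplus\Fil^2 ,
\end{equation}
because the corresponding sublattices are complementary modulo $p$; see \cite[\S2]{AZ}. In that case $X_0$ is Bloch--Kato $2$-ordinary and satisfies the torsion hypotheses of \cite{BT} and \cite{Moore}; see the remarks after \cite[Theorem A]{Moore}. Thus we can use the following criterion.

\begin{thm}[{\cite[Theorem A and Proposition 4.2]{Moore}}]\label{moore}
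Let $X_0$ be $2$-ordinary. A lifting $X$ over $W$ is the canonical lifting of \cite{BT} if and only if $H^{(1)}\subseteq\Fil^1$ and $X\otimes W_2(k)$ is the canonical lifting of \cite{AZ}.
\end{thm}

The first condition says that the Serre--Tate parameters are roots of unity. The second excludes the value $-1$ when $p=2$.

We recall the description of $H$ by differential forms \cite{Gri,AKR}. The rational Monsky--Washnitzer cohomology of $U$ vanishes in degree $N-1$. In degree $N$, the residue identifies it with the primitive part of $H$, and its Frobenius with $pF$. Put
\[
\Omega=\sum_i(-1)^ix_i\,\dd x_0\wedge\cdots\widehat{\dd x_i}\cdots\wedge \dd x_N .
\]
For $\eta\in C[1/p]$ the form $\eta\Omega$ is overconvergent, and we write $[\eta]\in H$ for its class. The class $[\omega]$ spans $\Fil^d$, and $[M(2)]\subseteq\Fil^{d-1}$. If $\eta\in M(2)$ and $[\eta]=0$, then $\eta\Omega=\dd\,\iota_u(\omega\Omega)$ for a vector field $u$ on $\mathbb{P}^N_{W[1/p]}$.

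Let $\psi$ act on $i$-forms as $p^{i-N}$ times the trace of $\phi$. On the torus it sends $c\,x^m\op{dlog}x_I$ to $\sigma^{-1}(c)\,x^{m/p}\op{dlog}x_I$ if $p\mid m$, and to zero otherwise. Hence it preserves integral forms, and
\begin{equation}\label{forms}
\psi\dd=p\,\dd\psi,\qquad\psi(\eta\Omega)=\psi(\eta)\Omega,\qquad
\psi(a\,\iota_{\partial_i}\Omega)=\psi(x_i^{p-1}a)\,\iota_{\partial_i}\Omega .
\end{equation}
On $N$-forms we have $\psi\phi^*=p^N$. Therefore $[\psi\eta]=p^dF^{-1}[\eta]$.

\begin{lemma}\label{bounded}
The set $[C]$ is bounded in $H$.
\end{lemma}

\begin{proof}
The space $C[1/p]$ is a Banach space with unit ball $C$. Choose a finite-dimensional space $Z$ of overconvergent $N$-forms that maps isomorphically onto the cohomology. The overconvergent $(N-1)$-forms are a countable union of Banach spaces $Y_j$, on each of which $\dd$ is continuous with values in $M[1/p]\Omega$. So the spaces
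\[
\{(\eta,z,\xi)\in C[1/p]\times Z\times Y_j:\eta\Omega=z+\dd\xi\}
\]
are Banach spaces, and their images cover $C[1/p]$. By Baire's theorem one image is not meagre. By the open mapping theorem, the corresponding projection is surjective and open. This bounds $z$ in terms of $\eta$.
\end{proof}

\begin{prop}\label{slope}
If $f$ is excellent, then $H^{(1)}\subseteq\Fil^1$.
\end{prop}

\begin{proof}
We have $\psi^{i-1}\epsilon\in p^{2i}L\subseteq p^{2i-2}C$. The operator $p^dF^{-1}$ has slope $1$ on $H^{(d-1)}$. So, by Lemma \ref{bounded}, $[\epsilon]$ has no component in $H^{(d-1)}$. The component $z$ of $[\omega]$ in $H^{(d-1)}$ thus satisfies $p^dF^{-1}z=\lambda z$. As $\lambda$ is a unit, $z=0$. Hence $H^{(1)}\subseteq[\omega]^\perp=\Fil^1$.
\end{proof}

\subsection{}
The space $V$ contains the infinitesimal changes of coordinates, which cohomology does not see. To control $\theta$ on them, consider for a linear form $\ell$ over $k$ the operator
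\[
\op{HW}_\ell\colon S_1\otimes k\to S_1\otimes k,\qquad m\mapsto\psi\big((\ell f_0)^{p-1}m\big).
\]
Modulo $p$, the operator $\psi$ is the Cartier operator on top forms of $\mathbb{A}^{N+1}$. So a linear change of coordinates only multiplies $\op{HW}_\ell$ by a nonzero constant.

\begin{defin}
The coordinates are \emph{adapted} to $X_0$ if $\op{HW}_{x_0},\dots,\op{HW}_{x_N}$ are bijective.
\end{defin}

\begin{lemma}\label{adapted}
The operator $\op{HW}_\ell$ is bijective for $\ell$ outside a hypersurface. Hence adapted coordinates exist if $k$ is infinite, and they always exist over a finite extension of $k$.
\end{lemma}

\begin{proof}
We use Mazur's observation that the divided differential of a Frobenius lifting splits the Cartier operator. For $\ell=\sum a_ix_i$ write $\sigma\big(h^{-1}\psi(f^{p-1}\ell^p)\big)=\sum\Gamma_i(a)x_i$, with $\sigma$ acting on coefficients. Then $\Gamma_i=a_i^p+p\gamma_i$ with $\gamma_i\in W[a_0,\dots,a_N]$. Modulo $p$, the matrix $(p^{-1}\partial\Gamma_i/\partial a_j)$ is the matrix of the linear map $\sigma\circ h^{-1}\op{HW}_\ell$. Its determinant $\Delta$ satisfies
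\[
\Delta\,\dd a_0\wedge\dots\wedge\dd a_N=\bigwedge_i(a_i^{p-1}\dd a_i+\dd\gamma_i).
\]
Up to an exact form, the right side is $(a_0\cdots a_N)^{p-1}\dd a_0\wedge\dots\wedge\dd a_N$, which is not exact. So $\Delta\ne0$.
\end{proof}

\begin{prop}\label{invertible}
Let $X_0$ be $2$-ordinary. Then $\theta$ is bijective on $V^G$ in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ fixes no nonzero vector field on $\mathbb{P}^N_{W[1/p]}$;
\item the coordinates are adapted to $X_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that it is not. Choose an invariant $f$ satisfying $(E_1)$. By Corollary \ref{L}(a), Lemma \ref{fitting} applies to $\tau$ on $L^G$, with $Y=V^G$. The bijective part has smaller rank than $K(2)^G$. So there is a nonzero $\eta\in K(2)^G$ with $\tau^s\eta\to0$ in $L$.

By Lemma \ref{bounded}, $(p^{d-1}F^{-1})^s[\eta]\to0$. Thus $[\eta]$ has components only in slopes less than $d-1$, and it is orthogonal to $H^{(0)}\oplus H^{(1)}$. It lies in $\Fil^{d-1}$, so it is also orthogonal to $\Fil^2$. By \eqref{ord}, $[\eta]=0$. Hence $\eta\Omega=\dd\xi$, where $\xi=\iota_u(\omega\Omega)$ for a nonzero vector field $u$. By averaging we can take $u$ to be $G$-invariant. This is a contradiction in case (a).

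In case (b), rescale $\eta$ and $\xi$ so that $\xi$ is integral and nonzero modulo $p$. Let $\Lambda$ be the $p$-adic completion of $H^0(U,\Omega^{N-1}_U)$. The forms with at most a simple pole along $X$ are the sums $\sum\ell_i\,\omega\,\iota_{\partial_i}\Omega$ with linear $\ell_i$. Let $Y$ be their image in $\Lambda/p$. By \eqref{forms}, every element of $\Lambda/p$ is sent into $Y$ by a power of $\psi$, and $\psi$ acts on $Y$ by $\ell_i\mapsto\op{HW}_{x_i}(\ell_i)$. This action is bijective. By Lemma \ref{fitting}, $\Lambda^{\rm bij}$ is free with reduction $Y$, and the component $z$ of $\xi$ in $\Lambda^{\rm bij}$ is nonzero.

The forms that have pole order at most $n$ modulo $p^n$, for every $n$, make up a closed submodule of $\Lambda$. It is $\psi$-stable by \eqref{expand}, and it contains the forms with a simple pole. So it contains $\Lambda^{\rm bij}$, which therefore consists of overconvergent forms. A closed form in $\Lambda^{\rm bij}$ is then rationally exact, say $\dd\zeta$, and $\psi^s\dd\zeta=p^s\dd\psi^s\zeta\to0$ forces it to vanish. Thus $\dd$ is injective on the finite free module $\Lambda^{\rm bij}$.

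Finally, $\dd\psi^s\xi=(\tau^s\eta)\Omega\to0$ and $\psi^s(\xi-z)\to0$. So $\dd\psi^sz\to0$, hence $\psi^sz\to0$. This contradicts $z\ne0$.
\end{proof}

\subsection{}
We arrive at the main result.

\begin{thm}\label{main}
Let $k$ be a perfect field of any characteristic $p>0$, and let $N\ge2$. Let $X_0=V(f_0)\subseteq\mathbb{P}^N_k$ be a smooth $2$-ordinary hypersurface of degree $N+1$, written in adapted coordinates.
\begin{enumerate}[(a)]
\item Up to a unit, there is exactly one lifting $f_{\rm can}$ of $f_0$ that satisfies
\[
\psi^s\big(f^{2p^s-1}\big)\sim\psi^{s-1}\big(f^{2p^{s-1}-1}\big)\pmod{p^{2s}}\tag{$E_s$}
\]
for all $s\ge1$. The hypersurface $V(f_{\rm can})\subseteq\mathbb{P}^N_W$ is the canonical lifting of $X_0$.
\item Fix $s\ge1$. A lifting $f$ satisfies $(E_s)$, and also $(E_1)$ if $p=2$, if and only if $f\sim f_{\rm can}\pmod{p^{s+1}}$.
\end{enumerate}
\end{thm}

\begin{proof}
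By Proposition \ref{invertible}(b), Theorem \ref{solve} applies with $G$ trivial. It gives (b), and the existence and uniqueness in (a). The lifting $f_{\rm can}$ is excellent. So $V(f_{\rm can})$ satisfies both conditions of Theorem \ref{moore}, by Propositions \ref{slope} and \ref{modp2}.
\end{proof}

\begin{remark}
The equations can be solved digit by digit, by inverting the single operator $\theta$. Start with $h^{-1}\Psi_1(f)$, which is correct modulo $p^2$. Suppose that $f$ reduces to $f_0$ and is correct modulo $p^s$, where $s\ge2$. Write $f=f_{\rm can}-p^sg$ with $g/f_{\rm can}^2\in K(2)$, after rescaling $f_{\rm can}$. By Lemma \ref{vary}, there are a unit $c$ and a unique $a\in V$ with
\[
c\,\Psi_s(f)\equiv\Psi_{s-1}(f)+p^{2s-1}a\pmod{p^{2s}},
\]
namely $a=\theta^{s-1}(g)$. So $f+p^s\theta^{1-s}(a)$ is correct modulo $p^{s+1}$.
\end{remark}

\section{Dwork hypersurfaces}\label{sec3}

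We now write out the equations for the pencil
\[
f_t=x_0\cdots x_N+t\,(x_0^e+\dots+x_N^e),\qquad p\nmid e .
\]
The parameter used in \cite{Gra} is $-et$. For $t_0\in k$, the hypersurface $V(f_{t_0})$ is smooth if and only if $t_0\ne0$ and $(-et_0)^e\ne1$.

\subsection{Symmetries}\label{symmetries}
Suppose that $k$ contains the $e$-th roots of unity. As in \cite{Gra}, let $G$ be generated by the permutations and by the substitutions $x_i\mapsto\zeta_ix_i$ with $\zeta_i^e=1$ and $\prod\zeta_i=1$. A monomial is fixed by the diagonal substitutions exactly when its exponents are all congruent modulo $e$. So $S_e^G$ is spanned by $\prod x_i$ and $\sum x_i^e$.

Since $e\ge3$, the diagonal substitutions fix no $x_i\partial_j$ with $i\ne j$. The only diagonal vector fields fixed by all permutations are the multiples of the Euler field. So $G$ satisfies condition (a) of Proposition \ref{invertible}.

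\subsection{Hypergeometric Polynomials}
For $q=p^s$ put
\[
\mathbb{A}_q(t)=\sum_{0\le ei<2q}\frac{(2q-1)!\;t^{ei}}{(i!)^e(2q-1-ei)!},\qquad
\mathbb{B}_q(t)=\sum_{0\le ei<q}\frac{(2q-1)!\;t^{q+ei}}{(q+i)!\,(i!)^N(q-1-ei)!},
\]
and $R_q=\mathbb{B}_q/\mathbb{A}_q$. In particular $R_1(t)=t$.

\begin{lemma}\label{coeff}
We have $\Psi_s(f_t)=\sigma^{-s}(\mathbb{A}_q(t))\prod x_i+\sigma^{-s}(\mathbb{B}_q(t))\sum x_i^e$.
\end{lemma}

\begin{proof}
The left side is $G$-invariant, so we only need two coefficients of $f_t^{2q-1}$. The monomial $(x_0\cdots x_N)^{2q-1}$ arises by choosing each $tx_j^e$ the same number $i$ of times, and $x_0\cdots x_N$ from the remaining factors. This gives $\mathbb{A}_q$. The monomial $x_0^{qe}(x_0\cdots x_N)^{q-1}$ arises by choosing $tx_0^e$ exactly $q+i$ times and every other $tx_j^e$ exactly $i$ times. This gives $\mathbb{B}_q$.
\end{proof}

Since $\Psi_1(f)\equiv hf\pmod p$, a smooth $V(f_{t_0})$ is $1$-ordinary if and only if $\mathbb{A}_p(t_0)\ne0$. For the same reason $R_p\equiv t^p\pmod p$, so the divided derivative $R_p'/p$ has a reduction modulo $p$.

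\subsection{Canonical Liftings Modulo $p^{s+1}$}

\begin{thm}\label{dwork}
Let $p$ be any prime not dividing $N+1$. Let $t_0\in k$ be such that $X_0=V(f_{t_0})$ is smooth and $\mathbb{A}_p(t_0)\ne0$.
\begin{enumerate}[(a)]
\item The canonical lifting of $X_0$ modulo $p^2$ is $V(f_t)$, where $\sigma(t)=R_p(\tilde t)$ for any lifting $\tilde t$ of $t_0$.
\item Suppose that $(R_p'/p)(t_0)\ne0$. Then exactly one lifting $t_{\rm can}\in W$ of $t_0$ satisfies
\[
R_{p^s}(t)\equiv R_{p^{s-1}}(\sigma t)\pmod{p^{2s}}\tag{$E_s'$}
\]
for all $s\ge1$. A lifting $t$ satisfies $(E_s')$, and also $(E_1')$ if $p=2$, if and only if $t\equiv t_{\rm can}\pmod{p^{s+1}}$. For $V(f_{t_{\rm can}})$ we have $H^{(1)}\subseteq\Fil^1$.
\item If $X_0$ is $2$-ordinary, which is automatic for $N\le3$, then the hypothesis of (b) holds, and $V(f_{t_{\rm can}})$ is the canonical lifting of $X_0$ over $W$.
\end{enumerate}
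\end{thm}

\begin{proof}
Part (a) follows from Proposition \ref{modp2} and Lemma \ref{coeff}. For the rest we may adjoin the $e$-th roots of unity to $k$, since a unique solution is Galois invariant. Up to units, the invariant liftings of $f_{t_0}$ are the $f_t$. By Lemma \ref{coeff}, $(E_s)$ for $f_t$ is $(E_s')$.

The space $V^G$ is a line. We have $R_p(t+p^2)\equiv R_p(t)+p^2R_p'(t)\pmod{p^4}$. Comparing this with Lemma \ref{vary} for $s=1$ and $n=2$, we see that $\theta$ is nonzero on $V^G$ if and only if $(R_p'/p)(t_0)\ne0$. So (b) follows from Theorem \ref{solve} and Proposition \ref{slope}. Part (c) follows from Proposition \ref{invertible}(a), \S\ref{symmetries} and Theorem \ref{moore}.
\end{proof}

If $N+1\ge2p$, then $\mathbb{A}_p=1$ and $R_p=\binom{2p-1}{p}t^p$. In this range (a) and (b) apply to every smooth member of the pencil.

\begin{remark}\label{fu}
Up to the sign of $t$, the quotient of the pencil by the diagonal part of $G$ is the simplicial family of \cite{BV3}, and $\psi$ corresponds to the Cartier operator used there. Suppose that \cite[Theorem 7.3]{BV3} provides an excellent Frobenius lifting $\Phi$ defined at $t_0$. That theorem implies that $f_t$ is excellent for the lifting $t$ of $t_0$ with $\sigma(t)=\Phi(t)$. If $X_0$ is $2$-ordinary, this $t$ equals $t_{\rm can}$, by Proposition \ref{super} and Theorem \ref{dwork}. For $k=\mathbb{F}_p$ this is the Dwork case of Fu's conjecture \cite{Fu} on the fixed points of $\Phi$.
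\end{remark}

\begin{remark}\label{correction}
In our notation, the equation in the January 2024 arXiv version of \cite{Gra} reads
\[
\sigma(t)\,\mathbb{A}_p(t)\equiv\sum_{0\le ei<p}\frac{(p-1)!}{(i!)^e(p-1-ei)!}\,t^{p+ei}\pmod{p^2}.
\]
(We have not compared it with the published text.) Modulo $p^2$, the $i$-th term on the right is $\binom{p+i}{i}$ times the $i$-th term of $\mathbb{B}_p$. The extra factor is an overcount in the coefficient of $x_0^{pe}(x_0\cdots x_N)^{p-1}$ in $f_t^{2p-1}$, and it changes the answer.

For example, take $N=2$, $p=7$ and $t_0=-1$. The invariant $c_4$ of $V(f_t)$ is a unit multiple of $1-216t^3$. So $X_0$ has $j=0$, and its canonical lifting is the curve with $j=0$ given by $t=1/6$. We have $\mathbb{A}_7(-1)\equiv20$ and $\mathbb{B}_7(-1)\equiv36$ modulo $49$, and Theorem \ref{dwork}(a) gives $t\equiv36/20\equiv1/6$, as it should. The displayed equation gives $t\equiv-1$, for which $c_4\not\equiv0\pmod{49}$.
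\end{remark}

\subsection{A Pole Modulo $p^3$}
By Theorem \ref{dwork}(a), canonical liftings modulo $p^2$ are governed by the Frobenius lifting $R_p$, which is regular on the whole $1$-ordinary locus. The analogous statement fails modulo $p^3$, and the hypothesis of Theorem \ref{dwork}(b) cannot be dropped.

\begin{prop}\label{pole}
Let $N=4$ and $k=\overline{\mathbb{F}}_3$. The quintic $V(f_{-1})$ is smooth and $1$-ordinary, but no lifting of $t_0=-1$ satisfies both $(E_1')$ and $(E_2')$. Moreover, there is no $\Phi\in W[t,1/P]$, with $P(-1)$ a unit, such that $\sigma(t_{\rm can})\equiv\Phi(t_{\rm can})\pmod{27}$ for infinitely many $t_0\in k$.
\end{prop}

\begin{proof}
We have $5^5\ne1$ in $k$, and $\mathbb{A}_3=1+120t^5$, $\mathbb{B}_3=10t^3$. So the quintic is smooth and $1$-ordinary, and $R_3'/3\equiv t^2(1+t^5)\pmod 3$ vanishes at $-1$. Modulo $81$,
\[
\mathbb{A}_9\equiv1+33t^5+12t^{15},\qquad\mathbb{B}_9\equiv t^9(10-3t^5).
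\]
These give $R_9'\equiv0\pmod9$. Hence $R_3$ and $R_9$ are constant modulo $81$ on $-4+9W$. At $t=-4$ we have $t^5\equiv29$, $t^9\equiv53$ and $t^{15}\equiv8$, so that
\[
R_3(-4)\equiv77,\qquad R_9(-4)\equiv50\pmod{81}.
\]
The equation $(E_1')$ forces $t\equiv77\equiv-4\pmod9$. Then $(E_2')$ reads $50\equiv77\pmod{81}$, which is false.

Suppose that $\Phi$ exists. Since $3$ divides $R_3'$, the congruences $\Phi\equiv R_3\pmod9$ and $R_9\equiv R_3\circ\Phi\pmod{81}$ hold at points with infinitely many distinct reductions. So they hold identically. Evaluating them at $t=-4$ gives the same contradiction.
\end{proof}

\end{document}
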